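\documentclass[reqno,a4paper]{amsart}
\usepackage{hyperref}
\usepackage{amssymb,mathtools}
\usepackage{enumerate}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Poisson statistics for non-Abelian $G$-circulants]{Poisson statistics for random convolution operators and random Cayley graphs of non-Abelian groups}
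\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the local spectral statistics of random convolution operators for a wide class of finite groups, which contains the symmetric groups, the groups $SL_2(q)$ and all non-Abelian simple groups. The distinct eigenvalues of a dense random Cayley graph of such a group are asymptotically Poisson, and their empirical spacing distribution converges in probability to the exponential law. The same holds for the singular values of a $G$-circulant matrix with i.i.d. coefficients. The coefficients may be discrete.

For these operators this answers a question of Adamczak. It also establishes, for dense graphs, the law observed numerically by Lafferty and Rockmore and by Rivin and Sardari. The proof combines loop equations with a decoupling argument, which shows that eigenvalues are smoothly distributed at scales finer than the effect of changing one coefficient.
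\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $X=(X_g)_{g\in G}$ a family of numbers. Convolution with $X$ acts on $\C^G$ by the $G$-circulant matrix
\[
P_X=[X_{g_1g_2^{-1}}]_{g_1,g_2\in G}.
\]
If $X$ is the indicator of a symmetric set, $P_X$ is the adjacency matrix of a Cayley graph. The Fourier transform splits $P_X$ into the blocks $\widehat X(\Lambda)=\sum_gX_g\Lambda(g)$, indexed by the set $\widehat G$ of irreducible representations, and the block $\widehat X(\Lambda)$ is repeated $\dim\Lambda$ times.

For random $X$, the global distribution of the spectrum was found by Meckes \cite{Meckes} for Abelian groups. For general groups Adamczak \cite{Adamczak} found it for singular values and, in the Gaussian case, for eigenvalues (see \cite{Zhao} for other covariance structures). He asked \cite[Section 7, (VI)]{Adamczak} what happens locally in the bulk when representations of large dimension dominate. Each block resembles a classical random matrix, which points to the sine kernel, but there are many blocks, which points to Poisson statistics.

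The same question had arisen in experiments on quantum chaos. Lafferty and Rockmore \cite{LR} observed exponentially distributed spacings for Cayley graphs of $SL_2(p)$ and of symmetric groups. Rivin and Sardari \cite{RS} attributed this to independence between the spectra of different representations, and conjectured such independence for random Cayley graphs of fixed degree. A superposition of many independent spectra is indeed Poisson, see e.g. \cite{BR}, and this explains the Gaussian case. For other distributions, however, the blocks are only uncorrelated. Universality results for sums of independent matrices, such as \cite{BvH}, do not reach the scale of the spacings. To our knowledge the Poisson law has not been proved for random Cayley graphs of any of these groups.

We prove it for dense Cayley graphs and for general coefficients. Put
\[
T=\sum_{\Lambda\in\widehat G}\dim\Lambda,\qquad \nu_G(\Lambda)=\frac{\dim\Lambda}{T},\qquad M=\frac{T^2}{|G|}=\Big(\sum_{\Lambda}\nu_G(\Lambda)^2\Big)^{-1}.
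\]
When eigenvalues are counted without their forced multiplicities, $\nu_G$ takes over the role of the Plancherel measure. The number $M$ is the effective number of blocks, and $1\le M\le|\widehat G|$.

\begin{defi}
A sequence of finite groups $G_N$ with $|G_N|\to\infty$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\nu_{G_N}(\dim\Lambda\le K)\to0$ for every $K$;
\item[(A2)] for some $\varepsilon>0$ and all large $N$ we have $M\ge|\widehat G_N|^{\varepsilon}$, and $\log M/\log\log|G_N|\to\infty$.
\end{enumerate}
\end{defi}

Below, $\xi$ is a random variable with $\E\xi=0$, $\E|\xi|^2=1$ and $\E\exp(|\xi|^{c})<\infty$ for some $c>0$. Let $\rho(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. Let $D$ be the sum defining $T$, with the terms for representations that cannot be realized over $\R$ halved. Thus $T/2\le D\le T$. We fix a bounded metric $\mathrm d$ for convergence in law of point processes on $\R$, and write $\mathrm{Poi}(a)$ for the Poisson process of intensity $a$.

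\begin{theorem}\label{thm:main}
Let $G_N$ be admissible and $\xi$ real. Let $X_g=X_{g^{-1}}$, $g\in G_N$, be copies of $\xi$ that are independent up to this symmetry. Denote by $\lambda_1<\lambda_2<\dots$ the distinct eigenvalues of $|G_N|^{-1/2}P_X$. Their number divided by $D$ tends to $1$ in probability, and the following holds.
\begin{enumerate}[(i)]
\item The local statistics are Poisson at all energies outside a set of vanishing measure:
\[
\int_{-2}^2\mathrm d\Big(\sum_i\delta_{D(\lambda_i-E)},\ \mathrm{Poi}(\rho(E))\Big)dE\to0 .
\]
\item If $x_i=D\int_{-\infty}^{\lambda_i}\rho$, then for every $s>0$
\[
\frac1D\,\#\{i\colon x_{i+1}-x_i>s\}\to e^{-s}\qquad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:cayley}
Let $G_N$ be the symmetric groups, or the groups $SL_2(q)$, or any non-Abelian finite simple groups, with $|G_N|\to\infty$. Fix $0<p<1$ and put each pair $\{g,g^{-1}\}$, $g\ne e$, into the generating set independently with probability $p$. Then the distinct eigenvalues of the Cayley graph, divided by $\sqrt{p(1-p)|G_N|}$, satisfy (ii).
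\end{corollary}

For $p=1/2$ this says that almost all Cayley graphs of these groups have exponentially distributed level spacings. Our second theorem concerns the model of \cite{Adamczak}.

\begin{theorem}\label{thm:singular}
Let $G_N$ be admissible and let $X_g$, $g\in G_N$, be independent copies of $\xi$. Assume either that $\xi$ is real, or that $\E\xi^2=0$; in the second case put $D=T$. Then the conclusions of Theorem \ref{thm:main} hold for the distinct singular values of $|G_N|^{-1/2}P_X$, with $(-2,2)$ replaced by $(0,2)$ and $\rho$ by the quarter circle density $2\rho1_{(0,2)}$.
\end{theorem}

\begin{remark}
Condition (A1) cannot be dropped, see Section \ref{sec:examples}. Some condition like (A2) is also needed. If $M$ stays bounded, one block carries a fixed share of the spectrum, and in the Gaussian case its level repulsion survives in the superposition. We do not know whether $M\to\infty$ would suffice. Our results do not cover Cayley graphs of bounded degree, or the complex eigenvalues of $P_X$.
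\end{remark}

The main difficulty is the scale. Suppose that the typical block has size $n$. Changing one coefficient moves an eigenvalue by about $(n|G|)^{-1/2}$ in mean square, while the spacing is $1/D\approx n/|G|$. For $SL_2(p)$ these two numbers are of the same order, and for $GL_2(p)$ the first is much larger. A comparison with Gaussian coefficients, replacing one coefficient at a time, therefore cannot resolve the spacings.

We use two arguments whose ranges overlap. At scales larger than $|G|^{-1/2}$ we integrate by parts. The resulting loop equations show that the joint intensity of eigenvalues from distinct blocks is flat. At smaller scales we resample a sparse random set of coefficients. The linear response of an eigenvalue might be confined to a lattice. Its quadratic and cubic responses, however, have high rank, and this makes the Fourier transform of the joint intensity negligible. Neither argument needs any information on eigenvectors.

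Several ingredients come from earlier work. Loop equations were developed in \cite{Johansson}, and their use for local laws through high moments follows \cite{LS,BMP}. Bourgade and Huang \cite{BH} showed that they determine microscopic statistics; we do not use that theorem. The averaging over scales in Section \ref{sec:flat} is a Mermin--Wagner type argument, compare \cite{CL} for the log-gas. Decoupling of characteristic functions goes back to Weyl and G\"otze \cite{Gotze}, and we use it in the spirit of the local limit theorems in \cite{Berkowitz,SS,KSSS}.

Section \ref{sec:examples} contains examples and the proof of Corollary \ref{cor:cayley}. In Section \ref{sec:blocks} we derive the loop equations, and in Section \ref{sec:micro} their consequences. Section \ref{sec:smoothing} treats the smallest scales. Theorems \ref{thm:main} and \ref{thm:singular} are proved in Sections \ref{sec:proof} and \ref{sec:singular}. Open problems are listed in Section \ref{sec:questions}, and standard tools are collected in the Appendix.

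\section{Examples}\label{sec:examples}

Note that $T\ge|G|^{1/2}$, and that (A1) holds whenever $|\widehat G|=o(T)$.

\begin{enumerate}[(I)]
\item For $S_n$, the number $T$ counts the solutions of $g^2=e$, so $T\asymp(n/e)^{n/2}e^{\sqrt n}$ by \cite{CHM}. Hence $M=e^{(2+o(1))\sqrt n}$, while $|\widehat G|\le e^{\pi\sqrt{2n/3}}$. Passing to $A_n$ changes $T$ and $|\widehat G|$ by a factor of at most two. Both sequences are admissible.

\item Let $G$ be a simple group of Lie type, of rank $r$ over the field with $q$ elements, and let $U$ be a Sylow subgroup in the defining characteristic. Then $|\widehat G|\le15.2\,q^r$ by \cite[Corollary 1.2]{FG}. The Gelfand--Graev character is multiplicity free, so $T\ge|G|/|U|$ (see \cite{SZ}). The order formulas give $M\ge|G|/|U|^2\ge cq^r/(r+1)$, as well as $T\ge cq^{2r}/(r+1)$ and $\log|G|\le Cr^2\log q$. Thus (A1) and (A2) hold, uniformly in the type and the rank. By (I) and the classification, every sequence of non-Abelian simple groups of growing order is admissible.

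\item If all irreducible representations have dimension at most $|G|^{1/2-\varepsilon}$, then $M\ge|G|^{2\varepsilon}$ and (A2) holds. In particular $SL_2(q)$, $GL_2(q)$ and the direct powers of any fixed non-Abelian group are admissible.

\item For $G=\Z_2^N$ and $\xi=\pm1$, condition (A2) holds but (A1) does not. The eigenvalues of $P_X$ are integers, with high probability of size $O(\sqrt{|G|\log|G|})$. Only $o(D)$ of them are distinct, so Theorem \ref{thm:main} fails.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{cor:cayley}]
The groups are admissible by (I)--(III). Let $\xi$ be a standardized Bernoulli variable. In every nontrivial representation the normalized adjacency matrix equals $|G|^{-1/2}\widehat X(\Lambda)$ plus a scalar. This scalar accounts for the absence of loops; it is $O(|G|^{-1/2})$ and does not depend on $\Lambda$. Such a shift multiplies the gaps $x_{i+1}-x_i$ in the bulk by $1+o(1)$, and so does not affect (ii).
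\end{proof}

\section{Fourier blocks and integration by parts}\label{sec:blocks}

Until the end of Section \ref{sec:proof} we work in the setting of Theorem \ref{thm:main} and omit the index $N$. Put
\[
h=|G|^{-1/2},\qquad \bar d=|G|/T,\qquad \ell=hM^{1/8}.
\]
Then $hT=M^{1/2}$, $h\bar d=M^{-1/2}$ and $\log|G|=M^{o(1)}$. As $\bar d$ is the $\nu_G$-mean of the dimension, $\bar d\to\infty$.

The letter $I$ denotes a compact subinterval of $(-2,2)$. All estimates are uniform over energies in $I$ and over the blocks concerned. Constants may depend on $\xi$, $\varepsilon$, $I$ and on fixed integers such as $p$ and $r$. An event holds \emph{with overwhelming probability} if it fails with probability $O(M^{-p})$ for every $p$. We write $\|\cdot\|_p$ for the $L_p$ norm of a random variable and $\|\cdot\|$ for the operator norm.

\subsection{The blocks}
The real group algebra is a direct sum of matrix algebras $M_n(\K)$, one for each real irreducible representation $\Lambda$ (see \cite[Chapters 12, 13]{Serre}). Here $\K\in\{\R,\C,\mathbb H\}$, the matrices $\Lambda(g)\in M_n(\K)$ are unitary, and we put $\beta=\dim_\R\K$. We have $\sum_\Lambda n=D$ and $\sum_\Lambda\beta n^2=|G|$. Up to multiplicities, the spectrum of $hP_X$ is the union of the spectra of the Hermitian matrices
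\[
H=H_\Lambda=h\sum_{g\in G}X_g\Lambda(g)\in M_n(\K).
\]
Together they have $D$ eigenvalues, which we call the \emph{reduced spectrum}. We shall prove (i) and (ii) for this list, with possible repetitions. Theorem \ref{thm:main} then follows, because the Poisson process is simple and because (ii) with $s\downarrow0$ shows that $D-o(D)$ entries of the list are distinct.

Condition $\xi$ on $|\xi|\le(\log|G|)^{C}$, with $C$ large, and restore its first two moments by an affine map. With probability tending to one this moves every point of the reduced spectrum by $o(1/|G|)$. So we may assume that $|\xi|\le\xi_{\max}=M^{o(1)}$. The law of $\xi$ now depends on $N$, but each of its moments is bounded.

We regard elements of $M_n(\K)$ as real matrices of size $\beta n$, which gives a meaning to resolvents. By $\tr$ we denote $\beta^{-1}$ times the trace, so that each eigenvalue of $H$ is counted once. We put $\av{B}=n^{-1}\tr B$ and $\|B\|_{\HS}^2=\tr BB^*$. Let $V_\Lambda$ be the real space of Hermitian elements of $M_n(\K)$.

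Choose a set $G'$ of representatives of the pairs $\{g,g^{-1}\}$. If $g^2\neq e$, let $A_g=h(\Lambda(g)+\Lambda(g)^*)$ and $\omega_g=1$. If $g^2=e$, let $A_g=h\Lambda(g)$ and $\omega_g=2$. Then $H=\sum_{g\in G'}X_gA_g$ with independent coefficients, and $\|A_g\|\le2h$. From now on sums over $g$ run over $G'$. By the Plancherel formula, $x\mapsto(h\sqrt{\beta n}\,\widehat x(\Lambda))_\Lambda$ is an isometry of $\R^G$ onto $\bigoplus M_n(\K)$. Its adjoint is an isometry too, and therefore
\begin{equation}\label{eq:frame}
\sum_g\omega_g\Big(\sum_\Lambda\tr A_{g,\Lambda}B_\Lambda\Big)^2=\sum_\Lambda\frac{2}{\beta n}\|B_\Lambda\|_{\HS}^2,\qquad B_\Lambda\in V_\Lambda .
\end{equation}

Choose $K_N\to\infty$ so slowly that $\nu_G(\dim\Lambda\le2K_N)\to0$, put $C_0=1+1/\varepsilon$, and let
\[
\F=\{\Lambda\colon \max(K_N,TM^{-C_0})\le n\le\bar d\log\bar d\}.
\]
The blocks with $n<TM^{-C_0}$ have total size at most $T/M$, by (A2). Those with $n>\bar d\log\bar d$ have total size at most $T/\log\bar d$. Hence
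\begin{equation}\label{eq:discard}
\sum_{\Lambda\notin\F}n=o(D).
\end{equation}
We only consider blocks from $\F$. They satisfy
\begin{equation}\label{eq:sizes}
n\to\infty,\qquad hn\le M^{-1/2+o(1)},\qquad n\ell\ge n/T\ge M^{-C_0},\qquad \bar d\ge n/\log n .
\end{equation}

Let $H^\circ=\sum_{g^2=e}X_gA_g$. The Frobenius--Schur formula gives $\#\{g\colon g^2=e\}\le T$, so Lemma \ref{le:norm} yields
\begin{equation}\label{eq:involutions}
\big\|\,\|H^\circ\|\,\big\|_p\le C\sqrt{(\log n)/\bar d}\le Cn^{-1/2}\log n .
\end{equation}

\subsection{The loop equation}
For $z=E+i\eta$ with $\eta\neq0$ put
\[
R(z)=(H-z)^{-1},\qquad m(z)=\av{R(z)},\qquad \mu(z)=\av{|R(z)|}.
\]
For $\eta>0$, the functions $\eta\,\Im m$ and $\eta\mu$ increase with $\eta$, the function $\mu$ decreases, and $|m|\le\mu\le1/\eta$. Both $|m'|$ and $|\partial_\eta\mu|$ are at most $\Im m/\eta$. Hence, for $0<\eta\le\eta_0$,
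\begin{equation}\label{eq:scales}
|m(E+i\eta)-m(E+i\eta_0)|,\ \ |\mu(E+i\eta)-\mu(E+i\eta_0)|\ \le\int_\eta^{\eta_0}\Im m(E+is)\,\frac{ds}{s}.
\end{equation}
We shall also use the identity
\begin{equation}\label{eq:three}
\av{R(z)^2R(w)}=\frac{m'(z)}{z-w}-\frac{m(z)-m(w)}{(z-w)^2}.
\end{equation}

Write $\partial_g=\partial/\partial X_g$. We say that a bound on $\partial_g^kF$ holds \emph{stably} if it remains true when, on its left-hand side only, $X_g$ is replaced by any number in $[-\xi_{\max},\xi_{\max}]$.

\begin{lemma}\label{le:derivatives}
Let $\eta=|\Im z|\ge\ell$ and $\sigma_g(z)=(n\eta\mu)^{-1/2}\big\||R|^{1/2}A_g|R|^{1/2}\big\|_{\HS}$. Then $\sigma_g\le Ch/\eta$ and $\sum_g\sigma_g^2\le C\mu/\eta$. Moreover, for $k=0,1,2$ we have stably
\[
|\partial_g^km|\le C\mu\sigma_g^k,\qquad |\partial_g^k\av{A_gR}|\le Ch\mu\sigma_g^k .
\]
\end{lemma}

\begin{proof}
Put $\tilde A=|R|^{1/2}A_g|R|^{1/2}$. We have $\|R\|_{\HS}^2\le n\mu/\eta$, $\|\tilde A\|_{\HS}\le2h\|R\|_{\HS}$ and $\|\tilde A\|\le2h/\eta$. By \eqref{eq:frame}, $\sum_g|u^*A_gv|^2\le C/n$ for all unit vectors $u,v\in\K^n$. Expanding in an eigenbasis of $H$ we get $\sum_g\|\tilde A\|_{\HS}^2\le Cn\mu^2$. This proves the bounds on $\sigma_g$.

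Since $\xi_{\max}h/\eta\to0$, after a change of $X_g$ the resolvent has the form $|R|^{1/2}W|R|^{1/2}$ with $\|W\|\le2$. H\"older's inequality for traces gives, stably, $|m|\le C\mu$, $|\av{A_gR}|\le Ch\mu$ and
\[
|\partial_gm|\le\frac Cn\|R\|_{\HS}\|\tilde A\|_{\HS},\qquad|\partial_g^2m|\le\frac{C}{n\eta}\|\tilde A\|_{\HS}^2,\qquad
|\partial_g^k\av{A_gR}|\le\frac Cn\|\tilde A\|_{\HS}^2\|\tilde A\|^{k-1}\quad(k=1,2).
\]
These are the required estimates, because $\sigma_g\le Ch/\eta$.
\end{proof}

Fix a block $\Lambda$, let $c_\beta=2/\beta-1\in[-\frac12,1]$, and define
\[
Q(w)=1+wm(w)+m(w)^2,\qquad \Pi(w)=Q(w)+\frac{c_\beta}nm'(w)+\av{H^\circ R(w)}.
\]
Consider polynomials in finitely many variables $m_{\Lambda'}(z)$ with $|\Im z|\ge\ell$. Let $\mathcal D_w$ be the derivation on such polynomials given by $\mathcal D_wm_\Lambda(z)=-\av{R(z)^2R(w)}$, and by $\mathcal D_wm_{\Lambda'}(z)=0$ for $\Lambda'\neq\Lambda$.

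\begin{lemma}\label{le:loop}
Let $|\Im w|\ge\ell$, and let $F$ be such a polynomial. Suppose that $F^*$ and $s_g$ are random variables with $|\partial_g^kF|\le F^*s_g^k$ stably, for $k=0,1,2$. Then
\[
\Big|\E\,\Pi(w)F-\frac2{\beta n^2}\E\,\mathcal D_wF\Big|\le Ch\,\E\Big[\mu(w)F^*\Big(\frac{\mu(w)}{|\Im w|}+\sum_gs_g^2\Big)\Big].
\]
\end{lemma}

By Lemma \ref{le:derivatives}, if $F$ is a product of factors $m_j(z_j)$ or $\Im m_j(z_j)$, we may take $F^*=C\prod_j\mu_j(z_j)$, with $\sum_gs_g^2\le C\sum_j\mu_j(z_j)/|\Im z_j|$.

\begin{proof}
Taylor's formula gives $|\E\xi f(\xi)-\E f'(\xi)|\le C\sup_{|x|\le\xi_{\max}}|f''(x)|$. Apply this to $\omega_g\av{A_gR(w)}F$ as a function of $X_g$, and sum over $g$. By Lemma \ref{le:derivatives} the total error has the stated size.

It remains to identify the terms. First, $\sum_g\omega_gX_g\av{A_gR}=1+wm+\av{H^\circ R}$. Second, by \eqref{eq:frame}, the combination $\sum_g\omega_g\av{A_gR(w)}A_{g,\Lambda'}$ equals $\frac2{\beta n^2}R(w)$ for $\Lambda'=\Lambda$ and vanishes otherwise. Thus the derivatives of $F$ contribute $\frac2{\beta n^2}\mathcal D_wF$. Finally, $\sum_g\omega_g\av{A_gRA_gR}$ is $\frac{2}{\beta n^2}$ times the trace of the map $B\mapsto RBR$ on the complexification of $V_\Lambda$. If $r_a$ are the eigenvalues of $R$, this equals
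\[
\frac2{\beta n^2}\Big(\sum_ar_a^2+\beta\sum_{a<b}r_ar_b\Big)=m^2+\frac{c_\beta}nm'.\qedhere
\]
\end{proof}

\section{Finitely many blocks at the microscopic scale}\label{sec:micro}

\subsection{A local law}
Let $m_{sc}$ be the Stieltjes transform of $\rho$.

\begin{lemma}\label{le:local}
For every $p$, and for $z=E+i\eta$ with $E\in I$ and $1/n\le\eta\le1$,
\[
\|m(z)-m_{sc}(z)\|_p\le C\big((n\eta)^{-1}+n^{-1/3}+M^{-1/10}\big),\qquad\|\mu(z)\|_p\le C\log n .
\]
\end{lemma}

\begin{proof}
The second root of $1+zx+x^2$ has imaginary part at most $-c$, while $\Im m>0$. Hence $|m-m_{sc}|\le C|Q|$. Also $|m|^2\le C(1+|Q|)$.

Let $\hat\mu=1+\mu$ and $F=Q^{p-1}\bar Q^p$, with $p\ge2$. We have $\xi_{\max}h/\eta\le M^{-1/3}$, so a change of one coefficient changes $Q$ by at most $CM^{-1/3}\hat\mu^2$. Thus Lemma \ref{le:loop} applies with $w=z$, $s_g=\sigma_g$ and $F^*=C\hat\mu^4(|Q|+M^{-1/3}\hat\mu^2)^{2p-3}$. Using $\av{|R|^3}\le\Im m/\eta^2$ we obtain
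\[
\E|Q|^{2p}\le C\,\E\Big[\Big(\frac{|m|}{n\eta}+\|H^\circ\|\mu\Big)|Q|^{2p-1}+\frac{(1+|m|)^2}{(n\eta)^2}|Q|^{2p-2}+M^{-1/3}\hat\mu^2F^*\Big].
\]
H\"older's inequality and \eqref{eq:involutions} now give
\begin{equation}\label{eq:Qbound}
\|Q\|_{2p}\le C\Big(\frac{1+\|m\|_{2p}}{n\eta}+n^{-1/2}\log n\,\|\hat\mu\|_{4p}+M^{-1/9}\|\hat\mu\|_{4p}^2\Big).
\end{equation}
Let $\Theta=1+\sup_{1/n\le\eta\le1}\|m(E+i\eta)\|_{4p}$, which is finite. By \eqref{eq:scales}, $\|\hat\mu\|_{4p}\le C\Theta\log n$. So \eqref{eq:Qbound} implies $\Theta^2\le C\Theta+o(1)\Theta^2$, and $\Theta\le C$. Substituting this into \eqref{eq:Qbound} completes the proof.
\end{proof}

In particular the mean spectral measure of $H$ converges weakly to $\rho$, uniformly in $\Lambda\in\F$.

\subsection{Level repulsion inside a block}
Let $\lambda_a$ be the eigenvalues of $H$, and put $\varphi(x)=(1+x^2)^{-2}$.

\begin{lemma}\label{le:repulsion}
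If $n\gamma\to0$, then $\displaystyle\frac1n\E\sum_{a\ne b}1_{\{\lambda_a\in I\}}\varphi\Big(\frac{\lambda_a-\lambda_b}\gamma\Big)\to0$.
\end{lemma}

\begin{proof}
Fix $\kappa\in(0,1)$ and let $z=E+i\eta$ with $\eta=\kappa/n$. Fix a function $0\le\psi\in C_c^\infty((-2,2))$ equal to $1$ on $I$. By Lemma \ref{le:local} and monotonicity, in the bulk all moments of $m$, $m'/n$ and $\mu/\log n$ are bounded in terms of $\kappa$.

Apply Lemma \ref{le:loop} with $w=z$ and $F=\bar m=m(\bar z)$. The error and the term containing $H^\circ$ are $o(1)$. Taking imaginary parts, we get
\begin{equation}\label{eq:second}
\E\Big[|m|^2\Im m+\frac{c_\beta}n\Im(m'\bar m)-\frac{(1+c_\beta)\eta}{n^2}\av{|R|^4}\Big]\le\E\,\Im m+o(1).
\end{equation}
We integrate this against $\psi(E)\,dE$, using
\[
|m|^2\Im m=\tfrac43(\Im m)^3+\tfrac13\Im(m^3),\qquad \Im(m'\bar m)=\Im(m'm)-2\,\Im m\,\Re m'.
\]
Integration by parts gives $\frac1n\E\int\psi\,m'm=o(1)$. It also gives $\frac d{ds}\int\psi(E)m(E+is)^3dE=-i\int\psi'm^3$. Therefore $\E\int\psi m^3$ differs by $o(1)$ from its value at height $1/n$, which is bounded independently of $\kappa$.

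Let $p_a=\eta^2/|\lambda_a-z|^2$. Then
\[
\Im m=\kappa^{-1}\sum_ap_a,\qquad\frac1n\Re m'=\kappa^{-2}\sum_a(p_a-2p_a^2),\qquad\frac\eta{n^2}\av{|R|^4}=\kappa^{-3}\sum_ap_a^2 .
\]
Dropping the nonnegative terms with three distinct indices, we arrive at
\begin{equation}\label{eq:pairs}
\kappa^{-3}\,\E\int\psi(E)\Big[(1+3c_\beta)\sum_a\big(\tfrac43p_a^3-p_a^2\big)+\sum_{a\ne b}\big(4(1+c_\beta)p_a^2p_b-2c_\beta p_ap_b\big)\Big]dE\le C+o(1),
\end{equation}
where $C$ does not depend on $\kappa$.

In each term we may replace $\psi(E)$ by $\psi(\lambda_a)$, at a total cost $o(1)$. Indeed, the error is at most $C\kappa^{-3}\E\int\sum_a|\psi(E)-\psi(\lambda_a)|p_a(1+\sum_bp_b)\,dE$. On a compact neighbourhood of $\operatorname{supp}\psi$ in the bulk we use $\sum_a|E-\lambda_a|p_a\le n\eta^2\mu$. Outside it we use $\sum_a\psi(\lambda_a)p_a\le Cn\eta^2/(1+E^2)$ and $\int\sum_bp_b\,dE=\pi\kappa$.

With $t=(\lambda_a-\lambda_b)/(2\eta)$ one has
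\[
\int p_ap_b\,dE=\frac{\pi\eta}{2(1+t^2)},\qquad\int p_a^2p_b\,dE=\frac{\pi\eta(3+t^2)}{8(1+t^2)^2}.
\]
So the terms of the first sum in \eqref{eq:pairs} integrate to zero, and those of the second to
\[
\pi\eta\,\frac{3+c_\beta+(1-c_\beta)t^2}{2(1+t^2)^2}\ge\pi\eta\,\varphi(t).
\]
Since $\gamma\le2\eta$ for large $N$, the quantity in the lemma is at most $C\kappa^2+o(1)$. Now let $\kappa\to0$.
\end{proof}

\subsection{Decorrelation of distinct blocks}\label{sec:flat}
An index $j$ refers to the block $\Lambda_j$. Note that $n\ell\to0$, so the next statement concerns a scale far below the spacing of each block.

\begin{prop}\label{prop:flat}
For fixed $r$, uniformly over distinct $\Lambda_1,\dots,\Lambda_r\in\F$ and over $E_1,\dots,E_r\in I$,
\[
\E\prod_{j=1}^r\Im m_j(E_j+i\ell)=\prod_{j=1}^r\pi\rho(E_j)+o(1).
\]
\end{prop}

\begin{proof}
Fix integers $K,L\ge1$. We let first $N$, then $L$, and finally $K$ tend to infinity.

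\emph{Step 1: an average over scales.} Consider one block and one energy $E$. Put $y_k=2^k/n$ and $w_k=E-iy_k$, and let
\[
\mathcal A=\frac1L\sum_{k=1}^L2^k\Pi(w_k),\qquad\mathcal A_0=\frac1L\sum_{k=1}^L2^kQ(w_k).
\]
We claim that for every $p$
\begin{equation}\label{eq:A}
\lim_{L\to\infty}\limsup_{N\to\infty}\|\mathcal A\|_p=0.
\end{equation}
By Lemma \ref{le:local}, Cauchy's estimate and \eqref{eq:involutions}, the quantities $\|Q(w_k)\|_p$, $\|\Pi(w_k)\|_p$ and $y_k\|m'(w_k)\|_p$ are at most $C2^{-k}+o(1)$. Hence $\|\mathcal A\|_p\le C+o(1)$ and $\|\mathcal A-\mathcal A_0\|_p\le C/L+o(1)$, with $C$ independent of $L$. Lemma \ref{le:loop} with $F=Q(\bar w_l)$, together with \eqref{eq:three}, gives
\[
2^{k+l}\big|\E\,\Pi(w_k)Q(\bar w_l)\big|\le Cy_l\|m'(\bar w_l)\|_2+\frac{Cy_ky_l}{(y_k+y_l)^2}+o(1)\le C(2^{-l}+2^{-|k-l|})+o(1).
\]
Thus $|\E\mathcal A\bar{\mathcal A}_0|\le C/L+o(1)$, and so $\|\mathcal A\|_2^2\le C/L+o(1)$. Interpolation yields \eqref{eq:A}.

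\emph{Step 2: a weighted bound.} From now on constants may depend on $K$. For $J\subseteq\{1,\dots,r\}$ and $\eta_j\in[\ell,K/n_j]$, let
\[
\mathcal V=\prod_{j\in J}\Im m_j(E_j+i\eta_j),\qquad U(\eta)=\E\mathcal V.
\]
Let $U^*$ be the supremum of $U$ over all $J$ and $\eta$. It is finite, and $U^*\ge1$ because $J$ may be empty.

Suppose that $n_j\eta_j\ge t$ for all $j\in J$, where $t\le K$. By monotonicity, $\mathcal V\le Ct^{-r}\prod_j(1+\Im m_j(E_j+iK/n_j))$, and the last product has bounded moments. Apply this bound to the first factor of $\mathcal V=\mathcal V^\epsilon\mathcal V^{1-\epsilon}$. By H\"older's inequality, for every random variable $W\ge0$ and every fixed $\epsilon\in(0,\frac12]$,
\begin{equation}\label{eq:weighted}
\E\,W\mathcal V\le C_\epsilon t^{-r\epsilon}\|W\|_{2/\epsilon}\,U^*.
\end{equation}

\emph{Step 3: a differential inequality.} Suppose that $n_j\eta_j$ is minimal over $J$ at $j=1$, and let $t=n_1\eta_1$. Then $t\ge M^{-C_0}$ by \eqref{eq:sizes}. We omit the index $1$, write $z=E+i\eta$, and let $F'$ be the product of the other factors of $\mathcal V$. Then $\partial U/\partial\eta=\Re\,\E m'(z)F'$.

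The blocks are distinct, so $\mathcal D_wF'=0$. By Lemma \ref{le:loop} with $F=m(z)F'$, and by \eqref{eq:three},
\begin{equation}\label{eq:shift}
\E\,m'(z)F'=\frac{\E(m(z)-m(w_k))F'}{z-w_k}-\frac{\beta n^2(z-w_k)}2\big(\E\,\Pi(w_k)m(z)F'+\mathcal E_k\big),
\end{equation}
where $\mathcal E_k$ is the error from that lemma. We have $n(z-w_k)=i(2^k+t)$. Averaging over $k\le L$, we obtain
\[
\frac1n\Big|\frac{\partial U}{\partial\eta}\Big|\le\E\big[\mathcal W(1+|m(z)|)F'\big]+C_L\max_k|\mathcal E_k|,
\]
where
\[
\mathcal W=2|\mathcal A|+\frac1L\sum_{k=1}^L\big(2K|\Pi(w_k)|+2^{-k}(1+|m(w_k)|)\big).
\]
By Step 1, $\|\mathcal W\|_{8r}\le\delta_L+o(1)$, where $\delta_L\to0$ as $L\to\infty$. Bound $|m(z)|$ by \eqref{eq:scales} with $\eta_0=K/n$, and use \eqref{eq:weighted} with $\epsilon=1/(2r)$. This shows that the first term is at most $C(\delta_L+o(1))\,t^{-1/2}(1+\log(K/t))U^*$.

To estimate $\mathcal E_k$, let $z_j=E_j+i\eta_j$ and $\mathcal M=1+\max_j\mu_j(E_j+i/n_j)$. Then $\|\mathcal M\|_p\le C\log|G|$ and $\mu(w_k)\le\mathcal M$. Both $\mu_j(z_j)/\eta_j$ and $\mu(w_k)/y_k$ are at most $C\mathcal M/(t\ell)$. Hence
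\[
|\mathcal E_k|\le\frac{Ch}{t\ell}\,\E\Big[\mathcal M^2\prod_{j\in J}\mu_j(z_j)\Big].
\]
By \eqref{eq:scales}, $\mu_j(z_j)\le\mathcal M+\int_{\eta_j}^{K/n_j}\Im m_j(E_j+is)\,ds/s$. Expand the product, and apply \eqref{eq:weighted} with $\epsilon$ so small that $rC_0\epsilon<1/40$. The last expectation is then at most $M^{1/20}U^*$. As $h/\ell=M^{-1/8}$, for large $N$ we get
\begin{equation}\label{eq:ode}
\frac1{n_1}\Big|\frac{\partial U}{\partial\eta_1}\Big|\le\Big(C(\delta_L+o(1))\frac{1+\log(K/t)}{\sqrt t}+\frac{M^{-1/20}}t\Big)U^*.
\end{equation}

\emph{Step 4: integration.} Starting from any $\eta$, follow the path $\eta_j(t)=\max(\eta_j,t/n_j)$, $M^{-C_0}\le t\le K$. Only coordinates at which $n_j\eta_j(t)$ is minimal move, so \eqref{eq:ode} applies to each of them. Therefore
\[
\big|U(\eta)-U\big((K/n_j)_j\big)\big|\le(C\delta_L+o(1))U^*.
\]
By Lemma \ref{le:local}, $U((K/n_j)_j)=\prod_{j\in J}\pi\rho(E_j)+O(1/K)+o(1)$, with a constant independent of $K$. Taking $L$ large we see first that $U^*$ is bounded, and then that the proposition holds.
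\end{proof}

\section{Smoothing below the size of one step}\label{sec:smoothing}

Put
\[
\alpha=10^{-4},\qquad\Gamma=M^{1/100},\qquad\gamma=\gamma_\Lambda=M^{-\alpha}/n.
\]
Fix smooth functions $\chi,\psi$ with values in $[0,1]$. We require $\chi=1$ on $(-\infty,1.1]$ and $\chi=0$ on $[1.2,\infty)$, while $\psi=1$ on $[-\frac1{20},\frac1{20}]$ and $\psi=0$ outside $[-\frac1{10},\frac1{10}]$. For a block $\Lambda$ and an energy $E$ define
\[
S=\sum_a\varphi\Big(\frac{\lambda_a-E}\gamma\Big)=\gamma^4\tr|R(E+i\gamma)|^4,\qquad
\Xi_\Lambda=\chi(S)\sum_a\psi\Big(\frac{\lambda_a-E}{\gamma}\Big)\delta_{\lambda_a-E}.
\]
If $\Xi_\Lambda\ne0$, then one eigenvalue lies within $\gamma/10$ of $E$ and no other lies within $\gamma$. In particular $\Xi_\Lambda$ has mass at most one.

\begin{prop}\label{prop:smoothing}
Fix $r$ and $k$. Uniformly over distinct $\Lambda_1,\dots,\Lambda_r\in\F$, over $E\in I$, and over $\theta\in\R^r$ with $M^{-1/4}\le h|\theta|_\infty\le M^{1/2+\alpha}$,
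\[
\Big|\E\prod_{j=1}^r\int e^{i\theta_jx}\,\Xi_{\Lambda_j}(dx)\Big|=O(M^{-k}).
\]
\end{prop}

\begin{proof}
Let $\Phi(X)$ be the product under the expectation, so that $|\Phi|\le1$. We fix an integer $p\ge2$ and show that $\E\Phi=O(M^{-\alpha(p-1)/4})$.

\emph{Step 1: choice of parameters.} There are $s\in\{2,3\}$ and $q\in(0,1)$ such that, for all $j$,
\begin{equation}\label{eq:parameters}
h^2n_j\le q,\qquad qn_j\le M^{-1/5},\qquad h|\theta_j|(qn_j)^{(s-1)/2}\le\Gamma^{-1},
\end{equation}
and
\begin{equation}\label{eq:Gamma}
\max_j\frac{|\theta_j|}{n_j}(qn_j)^{s/2}=\Gamma .
\end{equation}
Here $q$ will be the proportion of resampled coefficients, and $s$ the order of perturbation theory that produces the cancellation.

Suppose first that $h^2|\theta_j|n_j\le\Gamma^{-3}$ for all $j$. Take $s=2$ and $q=\Gamma/|\theta|_\infty$. The first two bounds in \eqref{eq:parameters} follow from \eqref{eq:sizes} and the range of $\theta$. The third follows from $h^2\theta_j^2qn_j\le\Gamma^{-3}q|\theta_j|\le\Gamma^{-2}$.

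Otherwise take $s=3$ and define $q$ by \eqref{eq:Gamma}. In this case \eqref{eq:sizes} gives
\[
\Gamma^{-3}M^{1/4-o(1)}\le h^{3/2}\max_j|\theta_j|\sqrt{n_j}\le M^{1/4+\alpha+o(1)},
\]
so $M^{-1/6}\le q/h\le1$. Then $qn_j\le M^{-1/2+o(1)}$ and $h^2n_j/q\le M^{-1/3+o(1)}$. Moreover $h|\theta_j|qn_j\le\Gamma h\sqrt{n_j/q}\le\Gamma^{-1}$.

\emph{Step 2: resampling.} By Lemma \ref{le:partition}, there is a deterministic partition of $G'$ into $p+2$ parts $G^{[i]}$, each of which satisfies
\begin{equation}\label{eq:parts}
\sum_{g\in G^{[i]}}\Big(\sum_j\tr A_{g,j}B_j\Big)^2\ge c\sum_j\frac{\|B_j\|_{\HS}^2}{n_j},\qquad B_j\in V_{\Lambda_j}.
\end{equation}
With overwhelming probability, each of the $r$ blocks has the following properties:
\begin{enumerate}[(a)]
\item $\mu(E+i/n)\le M^\alpha$;
\item $\|\sum_{g\in G^{[i]}}X_gA_g\|\le M^\alpha$ for every $i$;
\item at least $p+1$ eigenvalues lie within $M^{3\alpha}/(2n)$ of $E$.
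\end{enumerate}
Properties (a) and (b) follow from Lemmas \ref{le:local} and \ref{le:norm}. If $n<M^\alpha$, then (c) follows from (b). If $n\ge M^\alpha$, Lemma \ref{le:local} gives $\Im m(E+iM^\alpha/n)\ge c$ with overwhelming probability. By (a), the eigenvalues farther than $M^{3\alpha}/(2n)$ from $E$ contribute $O(M^{-\alpha})$ to this quantity. So there are at least $cM^\alpha$ closer ones.

Let $X'$ be an independent copy of $X$, let $b_g$ be independent Bernoulli$(q)$ variables, and put $\zeta_g=b_g(X_g'-X_g)$. Then $X+\zeta$ has the same law as $X$. It therefore suffices to bound $\E(\Phi(X+\zeta)\mid X)$ for $X$ satisfying (a)--(c). We fix such an $X$; from now on only $\zeta$ is random. The $\zeta_g$ are independent, $\E\zeta_g=-qX_g$, and
\begin{equation}\label{eq:char}
|\E e^{it\zeta_g}|\le1-q+q|\E e^{it\xi}|\le e^{-cqt^2}\qquad\text{for }|t|\le c.
\end{equation}

Let $Y=(Y_j)_j$, where $Y_j=\sum_g\zeta_gA_{g,j}$, and let $Y^{[i]}$ be the contribution of $G^{[i]}$. In each block write $R=R(E+i\gamma)$ and $\tilde Y=|R|^{1/2}Y|R|^{1/2}$. By (a),
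\begin{equation}\label{eq:trace}
\mu(E+i\gamma)\le M^{2\alpha},\qquad\gamma\tr|R|\le M^\alpha .
\end{equation}
Define the norm
\[
\|Y\|_*=\max_j\frac{\|\tilde Y_j\|}{M^{3\alpha}\sqrt{qn_j}}.
\]
All moments of $\|Y^{[i]}\|_*$ are bounded. Indeed, by (b) the mean of $\tilde Y^{[i]}$ has norm at most $qM^\alpha/\gamma=M^{2\alpha}qn$. As in Lemma \ref{le:derivatives}, we have $\sum_g\|\tilde A_g\|_{\HS}^2\le Cn\mu^2$ and $\|\tilde A_g\|_{\HS}\le Chn\mu\le C\mu\sqrt{qn}$. So by Rosenthal's inequality \eqref{eq:rosenthal}, every $L_k$ norm of $\|\tilde Y^{[i]}-\E\tilde Y^{[i]}\|_{\HS}$ is at most $C\xi_{\max}\mu\sqrt{qn}$.

\emph{Step 3: reduction to a polynomial phase.} With overwhelming probability $\|Y\|_*\le\Gamma$, and then $\|\tilde Y_j\|=o(1)$. Since $\pm Y\le\|\tilde Y\|(|H-E|+\gamma)$, the min-max principle shows that the $a$-th eigenvalue moves by at most $\|\tilde Y\|(|\lambda_a-E|+\gamma)$. Consequently $\Phi(X+\zeta)=0$ on this event, unless every $H_j$ has exactly one eigenvalue within $\gamma_j/4$ of $E$ and no other within $3\gamma_j/4$. We assume that this is the case.

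Let $\lambda(Y)$ be the perturbed eigenvalue near $E$. Then
\[
\lambda(Y)-E=-\frac1{2\pi i}\oint_{|z-E|=\gamma/2}(z-E)\tr(H+Y-z)^{-1}dz .
\]
On the contour $|R(z)|\le C|R|$. Expanding the resolvent and using \eqref{eq:trace}, we obtain a series $\lambda(Y)=\sum_{k\ge0}\lambda^{(k)}(Y,\dots,Y)$. The $\lambda^{(k)}$ are real symmetric multilinear forms, and
\begin{equation}\label{eq:multilinear}
|\lambda^{(k)}(B_1,\dots,B_k)|\le\frac{C^k}n\prod_{i=1}^k\|\tilde B_i\|,\qquad k\ge1 .
\end{equation}
The function $S(Y)$ has a similar expansion, with $M^\alpha$ in place of $1/n$. Put
\[
\phi(Y)=\sum_j\theta_j\Big(\sum_{k=0}^s\lambda_j^{(k)}(Y_j,\dots,Y_j)-E\Big).
\]
Then $\Phi(X+\zeta)=e^{i\phi(Y)}\Psi$, where $\Psi$ is a smooth function, with bounded derivatives, of the $3r$ quantities
\[
S_j(Y_j)-S_j(0),\qquad\frac{\lambda_j(Y_j)-\lambda_j(0)}{\gamma_j},\qquad\theta_j\sum_{k>s}\lambda_j^{(k)}(Y_j,\dots,Y_j).
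\]
Each of these is a power series without constant term, and its $k$-linear term has norm at most $M^{-k/50}$ with respect to $\|\cdot\|_*$. For the first two, the norm is at most $M^\alpha(CM^{3\alpha-1/10})^k$. For the third, by \eqref{eq:parameters} and \eqref{eq:Gamma}, it is at most $\Gamma(CM^{3\alpha})^kM^{-(k-s)/10}$, where $k\ge3$ and $k-s\ge k/4$.

Taylor's formula therefore gives, on the event $\|Y\|_*\le\Gamma$,
\[
\Phi(X+\zeta)=e^{i\phi(Y)}\mathcal P(Y)+O(M^{-p/100}).
\]
Here $\mathcal P$ is a polynomial of degree less than $p$, whose multilinear terms have bounded norms. As $\mathcal P(Y)$ has bounded moments, the complementary event is negligible.

Substitute $Y=\sum_iY^{[i]}$ into $\mathcal P$. We obtain a bounded number of terms, each bounded in $L_1$ and each depending on at most $p-1$ parts. For a given term, choose $s$ parts on which it does not depend, say $1,\dots,s$, and condition on all the other parts. It remains to prove that, whatever their values,
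\begin{equation}\label{eq:goal}
|\E e^{i\phi(Y)}|\le CM^{-\alpha(p-1)/4},
\end{equation}
where the expectation is over $Y^{[1]},\dots,Y^{[s]}$.

\emph{Step 4: decoupling.} Let $Y'$ be the difference of two independent copies of $Y^{[2]}$. If $s=3$, define $Y''$ in the same way from $Y^{[3]}$. By Lemma \ref{le:decoupling},
\begin{equation}\label{eq:decoupled}
|\E e^{i\phi}|^4\le\E\prod_{g\in G^{[1]}}\big|\E_{\zeta_g}e^{ia_g\zeta_g}\big|,\qquad a_g=s!\sum_j\theta_j\lambda_j^{(s)}(A_{g,j},Y_j',Y_j''),
\end{equation}
where the last argument is absent if $s=2$. With overwhelming probability $\|Y'\|_*,\|Y''\|_*\le M^\alpha$. Since $\|\tilde A_g\|\le2hnM^\alpha$, \eqref{eq:multilinear} and \eqref{eq:parameters} then give $|a_g|\le CM^{9\alpha}/\Gamma=o(1)$. Thus \eqref{eq:char} applies to every factor.

Write $a_g=\sum_j\tr A_{g,j}\mathcal B_j$, where $\mathcal B_j\in V_{\Lambda_j}$ represents the linear form $s!\,\theta_j\lambda_j^{(s)}(\,\cdot\,,Y_j',Y_j'')$. Choose $j$ attaining the maximum in \eqref{eq:Gamma}, and omit it from the notation. By \eqref{eq:parts}, the product in \eqref{eq:decoupled} is at most
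\begin{equation}\label{eq:gradient}
\exp\big(-c\,qn^{-1}\|\mathcal B\|_{\HS}^2\big).
\end{equation}

\emph{Step 5: the gradient is large.} We write matrices in an eigenbasis of $H$. Let $\lambda_a$ be the eigenvalue near $E$, and $\Delta_b=\lambda_b-\lambda_a$. By (c), there is a set $\mathcal J$ of $p$ indices $b\ne a$ with $|\Delta_b|\le M^{3\alpha}/n$.

We need a small ball estimate. Let $\mathcal T$ be a real linear map on $\K^{\mathcal J}$ with at least $k$ singular values not smaller than $\varsigma$. Then
\begin{equation}\label{eq:smallball}
\p\Big(\big|\mathcal T(Y'_{ba})_{b\in\mathcal J}\big|\le\varsigma M^{-\alpha}\sqrt{q/n}\Big)\le CM^{-\alpha k},
\end{equation}
and the same holds for $Y''$. To see this, let $W\in\R^k$ consist of the coordinates of $\sqrt{n/q}\,(Y'_{ba})_b$ along $k$ leading singular vectors. Each $g$ enters $t\cdot W$ with a coefficient of size at most $C|t|h\sqrt{n/q}$. For the chosen block, \eqref{eq:parameters} and \eqref{eq:Gamma} give $h\sqrt{n/q}\le\Gamma^{-2}$. So \eqref{eq:char} and \eqref{eq:parts} yield $|\E e^{it\cdot W}|\le e^{-c|t|^2}$ for $|t|\le M^\alpha$. Esseen's inequality \eqref{eq:esseen} now proves \eqref{eq:smallball}.

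The Schur complement formula, valid over each $\K$, gives
\[
\lambda^{(2)}(Y,Y)=-\sum_{b\ne a}\frac{|Y_{ba}|^2}{\Delta_b},\qquad
\lambda^{(3)}(Y,Y,Y)=\sum_{b,b'\ne a}\frac{Y_{ab}Y_{bb'}Y_{b'a}}{\Delta_b\Delta_{b'}}-Y_{aa}\sum_{b\ne a}\frac{|Y_{ba}|^2}{\Delta_b^2}.
\]
Put $y=(Y'_{ba}/\Delta_b)_{b\in\mathcal J}$ and $z=(Y''_{ba}/\Delta_b)_{b\in\mathcal J}$. If $s=2$, the first formula shows that $\|\mathcal B\|_{\HS}\ge c|\theta||y|$. If $s=3$, we test against Hermitian matrices $B$ supported on $\mathcal J\times\mathcal J$. For these $6\lambda^{(3)}(B,Y',Y'')=2\Re\,y^*Bz$, and hence
\begin{equation}\label{eq:cubic}
\|\mathcal B\|_{\HS}\ge c|\theta|\,\|yz^*+zy^*\|_{\HS}\ge c|\theta||y||z^\perp|.
\end{equation}
Here $z^\perp$ is the component of $z$ orthogonal to $y\K$. The last inequality follows by applying the matrix to $y/|y|$ and projecting.

We apply \eqref{eq:smallball} with $\varsigma=nM^{-3\alpha}$, first to $Y'$ and then, conditionally on $Y'$, to $Y''$. Outside an event of probability $CM^{-\alpha(p-1)}$, both $|y|$ and $|z^\perp|$ are at least $M^{-4\alpha}\sqrt{qn}$. In either case \eqref{eq:Gamma} then gives
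\[
\sqrt{q/n}\,\|\mathcal B\|_{\HS}\ge cM^{-8\alpha}\frac{|\theta|}n(qn)^{s/2}=cM^{-8\alpha}\Gamma=cM^{92\alpha}.
\]
So \eqref{eq:gradient} is smaller than any power of $M$. By \eqref{eq:decoupled} this proves \eqref{eq:goal}, and with it the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $f\in C_c^\infty(\R)$ with $0\le f\le1$, and let $\mathcal C(x)=\ell/(\pi(x^2+\ell^2))$. For $\Lambda\in\F$ and $E\in I$ put
\[
\mathcal X_\Lambda=\int f(Dx)\,\Xi_\Lambda(dx),\qquad\mathcal Z_\Lambda=\frac1D\int\mathcal C(x)\,\Xi_\Lambda(dx).
\]
Then $0\le\mathcal X_\Lambda\le1$ and $0\le\mathcal Z_\Lambda\le(D\ell)^{-1}=o(1)$. The next lemma joins the two ranges of scales.

\begin{lemma}\label{le:join}
For fixed $r$, uniformly over distinct $\Lambda_1,\dots,\Lambda_r\in\F$ and over $E\in I$,
\[
\E\prod_j\mathcal Z_{\Lambda_j}\le(\rho(E)^r+o(1))\prod_j\frac{n_j}D,\qquad
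\E\prod_j\mathcal X_{\Lambda_j}=\Big(\int f\Big)^r\E\prod_j\mathcal Z_{\Lambda_j}+o\Big(\prod_j\frac{n_j}D\Big).
\]
\end{lemma}

\begin{proof}
Let $\mathfrak m=\E\bigotimes_j\Xi_{\Lambda_j}$. This is a measure of mass at most one on the box $\prod_j[-\gamma_j,\gamma_j]$. Put $\mathbf c=\mathcal C^{\otimes r}$ and $\mathbf f(x)=\prod_jDf(-Dx_j)$. The two expectations in the lemma are $D^{-r}\mathfrak m*\mathbf c(0)$ and $D^{-r}\mathfrak m*\mathbf f(0)$.

The function $\mathfrak m*\mathbf c$ attains its maximum in the box. There it is bounded by $\E\prod_j\frac{n_j}\pi\Im m_j(E+x_j+i\ell)$. Proposition \ref{prop:flat} thus gives
\begin{equation}\label{eq:sup}
\|\mathfrak m*\mathbf c\|_\infty\le(\rho(E)^r+o(1))\prod_jn_j,
\end{equation}
which proves the first claim.

Let $\theta_0=M^{-1/4}/h$. Multiply $\widehat{\mathfrak m}$ by a smooth cutoff that equals $1$ for $|\theta|_\infty\le\theta_0$ and $0$ for $|\theta|_\infty\ge2\theta_0$, and let $u$ be the inverse Fourier transform. For $\theta_0\le|\theta|_\infty\le TM^\alpha$ we use Proposition \ref{prop:smoothing}, and for larger $\theta$ the decay of $\widehat{\mathbf f}$ and $\widehat{\mathbf c}$. This gives, for every $k$,
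\[
\|(\mathfrak m-u)*\mathbf f\|_\infty+\|(\mathfrak m-u)*\mathbf c\|_\infty=O(T^rM^{-k}).
\]
By \eqref{eq:sizes}, this is $o(\prod_jn_j)$.

Bernstein's inequality gives $\|\nabla u\|_\infty\le C\theta_0\|u\|_\infty$. Since $\ell\theta_0\to0$ and $\theta_0/D\to0$, it follows that
\[
\|u*\mathbf c-u\|_\infty+\big\|u*\mathbf f-({\textstyle\int}f)^ru\big\|_\infty=o(\|u\|_\infty).
\]
Together with \eqref{eq:sup}, this shows first that $\|u\|_\infty\le C\prod_jn_j$, and then the second claim.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:main}]
Call a point $\lambda_a$ of the reduced spectrum \emph{isolated} if its block belongs to $\F$ and if, within this block,
\[
\sum_{b\ne a}\varphi\big((\lambda_a-\lambda_b)/\gamma\big)\le\tfrac1{20}.
\]
By \eqref{eq:discard} and Lemma \ref{le:repulsion}, the expected number of non-isolated points in any compact subinterval of $(-2,2)$ is $o(D)$. Hence, for each $K$, the event $\mathcal N_K(E)$ that such a point lies within $K/D$ of $E$ satisfies
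\begin{equation}\label{eq:bad}
\int_I\p(\mathcal N_K(E))\,dE\to0 .
\end{equation}
If $\lambda_a$ is isolated and $|E-\lambda_a|\le\gamma/20$, then $S\le1.1$, because $|(\log\varphi)'|\le2$. Thus $\Xi_\Lambda=\delta_{\lambda_a-E}$ for such $E$.

Let $W(E)=\sum_{\Lambda\in\F}\mathcal Z_\Lambda$, and let $e_r$ be the $r$-th elementary symmetric polynomial. We have
\begin{equation}\label{eq:symmetric}
0\le W^r-r!\,e_r(\mathcal Z)\le r^2(D\ell)^{-1}W^{r-1}.
\end{equation}
Lemma \ref{le:join} and induction give $\E W(E)^r\le\rho(E)^r+o(1)$ for every $r$, uniformly on $I$. On the other hand, $\ell/\gamma\to0$, so an isolated point at distance at least $\gamma$ from the complement of $I$ contributes at least $(1-o(1))/D$ to $\int_IW$. By the convergence of the mean spectral measures, $\int_I\E W\ge\int_I\rho-o(1)$. Consequently $\E W\to\rho$ in $L_1(I)$, and
\begin{equation}\label{eq:LLN}
\int_I\E\big(W(E)-\rho(E)\big)^2dE\to0 .
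\end{equation}

Every subsequence has a further subsequence along which, for almost every $E\in(-2,2)$, the integrands in \eqref{eq:LLN} and in \eqref{eq:bad} tend to zero, for all integers $K$. Neither integrand depends on $f$. Fix such an $E$. The moments of $W$ are bounded, so $\E W^r\to\rho(E)^r$. By \eqref{eq:symmetric} and Lemma \ref{le:join},
\[
\E\,e_r(\mathcal X)\to\frac1{r!}\Big(\rho(E)\int f\Big)^r\qquad\text{for every }r.
\]
The Bonferroni inequalities now give $\E\prod_{\Lambda\in\F}(1-\mathcal X_\Lambda)\to\exp(-\rho(E)\int f)$.

Take $K$ with $\operatorname{supp}f\subseteq[-K,K]$. Since $D\gamma\to\infty$, outside $\mathcal N_K(E)$ the last product equals $\prod_i\big(1-f(D(\lambda_i-E))\big)$, taken over the whole reduced spectrum. Thus the Laplace functionals converge to those of $\mathrm{Poi}(\rho(E))$. By bounded convergence, (i) follows.

Finally, let $E$ be random with density $\rho$ and independent of $X$. Then $U=D\int_{-\infty}^E\rho$ is uniform on $[0,D]$. Near a bulk energy $x_i-U=(1+o(1))\rho(E)D(\lambda_i-E)$, so by (i) the process $\sum_i\delta_{x_i-U}$ converges in law to $\mathrm{Poi}(1)$. Lemma \ref{le:spacings} gives (ii).
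\end{proof}

\section{Singular values}\label{sec:singular}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
For real $\xi$ we use the same representations as before. If $\E\xi^2=0$, we use all $\Lambda\in\widehat G$, with $\K=\C$. In both cases let
\[
H=h\begin{pmatrix}0&\widehat X(\Lambda)\\ \widehat X(\Lambda)^*&0\end{pmatrix},\qquad \mathsf J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and let $n$ now denote the size of $H$. The bounds \eqref{eq:sizes} hold up to constant factors. The eigenvalues of $H$ are the singular values of the block and their negatives. It suffices to prove (i) and (ii) for the resulting symmetric list of $2D$ numbers, and by symmetry we may take $I\subset(0,2)$. The preceding proof applies with the four changes below.

\emph{Coordinates.} Now $G'=G$ and $\omega_g=1$, and $V_\Lambda$ is the space of Hermitian matrices anticommuting with $\mathsf J$. In the complex case each $g$ carries two uncorrelated coordinates of variance one, namely $\sqrt2\,\Re X_g$ and $\sqrt2\,\Im X_g$. We treat them as one coordinate in $\R^2$, both in Taylor's formula and in the resampling; \eqref{eq:char} holds for $t\in\R^2$. The Plancherel formula gives \eqref{eq:frame} with $4/(\beta n)$ in place of $2/(\beta n)$.

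\emph{The loop equation.} The orthogonal projection onto $V_\Lambda$ is $B\mapsto\frac12(B-\mathsf JB\mathsf J)$, and it maps $R(w)$ to $\frac12(R(w)+R(-w))$. So in Lemma \ref{le:loop} the derivation $\mathcal D_w$ is replaced by $\mathcal D_w+\mathcal D_{-w}$.

Choose an eigenbasis $(u_b)$ with $u_{-b}=\mathsf Ju_b$ and $\lambda_b\ge0$ for $b>0$. In this basis, the compression of $B\mapsto RBR$ to $V_\Lambda$ has trace
\[
\frac12\Big(\sum_ar_a^2+\beta\sum_{a<b}r_ar_b\Big)+\Big(\frac\beta2-1\Big)\sum_{b>0}r_br_{-b},\qquad\text{where}\quad\sum_{b>0}r_br_{-b}=-\frac{n\,m(w)}{2w}.
\]
Hence the term $\av{H^\circ R(w)}$ in $\Pi(w)$ is replaced by $c_\beta m(w)/(nw)$. This is at most $C\mu(w)/n$, and so satisfies all the bounds that we used.

\emph{The additional derivation.} In Lemma \ref{le:local}, $\mathcal D_{-w}m$ obeys the same bound $\Im m/\eta^2$ as $\mathcal D_wm$. In all other applications $|z+w|\ge c$, and
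\[
\av{R(z)^2R(-w)}=\frac{m'(z)}{z+w}-\frac{m(z)+m(w)}{(z+w)^2}.
\]
In Lemma \ref{le:repulsion} and in Step 1 of Proposition \ref{prop:flat}, this has $L_p$ norm $O(n)$ and carries the factor $n^{-2}$, so it contributes $o(1)$. In \eqref{eq:shift} it multiplies the left-hand side by $1+(z-w_k)/(z+w_k)=1+o(1)$, and it adds $o(1)\sum_k(1+|m(w_k)|)$ to $\mathcal W$. Thus all results of Section \ref{sec:micro} remain true.

\emph{The gradient.} In Proposition \ref{prop:smoothing}, only Step 5 uses the form of $V_\Lambda$. The argument for (c) also gives $2p+2$ eigenvalues, so by symmetry we may choose $\mathcal J$ to consist of positive indices. The real coordinates of $Y_{ba}$, $b\in\mathcal J\cup-\mathcal J$, are orthogonal linear forms on $V_\Lambda$, with norms of order one. Hence \eqref{eq:smallball} holds for this larger set of indices.

We test $\mathcal B$ against $B-\mathsf JB\mathsf J$ in place of $B$. For $s=2$ the lower bound is unchanged. For $s=3$ the matrix in \eqref{eq:cubic} becomes $yz^*+zy^*-y_-z_-^*-z_-y_-^*$, where $y_-$ and $z_-$ are defined like $y$ and $z$ from the indices in $-\mathcal J$. So $z^\perp$ is replaced by $z^\perp-\mathcal Lz_-$, with a real linear map $\mathcal L$ depending only on $Y'$. The singular values of a map dominate those of its restriction to a subspace, and therefore \eqref{eq:smallball} gives the same lower bound as before.

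Section \ref{sec:proof} now applies, with $2D$ in place of $D$.
\end{proof}

\section{Further questions}\label{sec:questions}

\begin{enumerate}[(I)]
\item The experiments of \cite{LR,RS} concern Cayley graphs of fixed degree. There a change of one generator is not a small perturbation, and neither of our two arguments applies. How small can the degree be for the Poisson law to persist?

\item Can (A2) be replaced by $M\to\infty$? We use its first part to compare the errors in Proposition \ref{prop:smoothing} with the intensity of the smallest blocks, and its second part to absorb logarithms.

\item Do the distinct complex eigenvalues of $P_X$, with i.i.d. coefficients, form a planar Poisson process in the limit?

\item For quasirandom groups, does (i) hold at every fixed energy in the bulk? We average over $E$ only to discard the points that are not isolated.
\end{enumerate}

\appendix
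\section{Auxiliary lemmas}

We use two classical inequalities. For independent centered random vectors $W_i$ in a Hilbert space and $k\ge2$, Rosenthal's inequality \cite{Pinelis} states that
\begin{equation}\label{eq:rosenthal}
\E\Big|\sum_iW_i\Big|^k\le C_k\Big(\big(\sum_i\E|W_i|^2\big)^{k/2}+\sum_i\E|W_i|^k\Big).
\end{equation}
For a random vector $W$ in $\R^k$ and $\delta>0$, Esseen's inequality \cite[Section 7.3]{TV} states that
\begin{equation}\label{eq:esseen}
\p(|W|\le\delta)\le C_k\delta^k\int_{|t|\le1/\delta}|\E e^{it\cdot W}|\,dt .
\end{equation}

\begin{lemma}\label{le:norm}
For every deterministic set $G''\subseteq G'$, the $L_p$ norm of $\|\sum_{g\in G''}X_gA_g\|$ is at most $C_ph\sqrt{|G''|\log n}$.
\end{lemma}

\begin{proof}
For independent signs $\epsilon_i$ and Hermitian matrices $B_i$ of size $d$, the $L_p$ norm of $\|\sum\epsilon_iB_i\|$ is at most $C\sqrt{p+\log d}\,(\sum\|B_i\|^2)^{1/2}$, see \cite{Tropp}. Symmetrize, and apply this conditionally on $X$.
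\end{proof}

\begin{lemma}\label{le:partition}
Fix $r$ and $L$. For large $N$ and distinct $\Lambda_1,\dots,\Lambda_r\in\F$, there is a partition of $G'$ into $L$ parts satisfying \eqref{eq:parts}, with $c$ depending only on $L$.
\end{lemma}

\begin{proof}
Consider the vectors $v_g=(\sqrt{\omega_g\beta_jn_j/2}\,A_{g,j})_j$ in $\bigoplus_jV_{\Lambda_j}$. By \eqref{eq:frame}, $\sum_gv_g\otimes v_g$ is the identity. By \eqref{eq:sizes}, $|v_g|^2\le C\sum_jh^2n_j^2\le M^{-1/2}$. Assign each $g$ to a uniformly random part. By the matrix Chernoff inequality \cite[Theorem 1.1]{Tropp}, the sum of $v_g\otimes v_g$ over a given part has an eigenvalue below $1/(2L)$ with probability at most $C|G|\exp(-M^{1/2}/(8L))$. This tends to zero.
\end{proof}

\begin{lemma}\label{le:decoupling}
Let $s\in\{2,3\}$. Let $\phi$ be a real polynomial of degree at most $s$, whose part of degree $s$ is given by the symmetric form $\phi^{(s)}$. Let $Y_1,\dots,Y_s$ be independent random vectors, and for $i\ge2$ let $Z_i$ be the difference of two independent copies of $Y_i$. Then
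\[
\big|\E e^{i\phi(Y_1+\dots+Y_s)}\big|^4\le\E_Z\big|\E_{Y_1}e^{i\,s!\,\phi^{(s)}(Y_1,Z_2,\dots,Z_s)}\big|.
\]
\end{lemma}

\begin{proof}
Apply the Cauchy--Schwarz inequality once for each of $Y_2,\dots,Y_s$, duplicating that variable. This bounds $|\E e^{i\phi}|^{2^{s-1}}$ by the expectation of $e^{i\phi'}$, where $\phi'$ is the $(s-1)$-fold difference of $\phi$. The function $\phi'$ is affine in $Y_1$, with linear part $s!\,\phi^{(s)}(\cdot,Z_2,\dots,Z_s)$.
\end{proof}

\begin{lemma}\label{le:spacings}
Let $0\le x_1\le\dots\le x_D\le D$ be random, with $D\to\infty$, and let $U$ be independent of them and uniform on $[0,D]$. If $\sum_i\delta_{x_i-U}$ converges in law to $\mathrm{Poi}(1)$, then $D^{-1}\#\{i\colon x_{i+1}-x_i>s\}\to e^{-s}$ in probability for every $s>0$.
\end{lemma}

\begin{proof}
Put $x_0=0$, $x_{D+1}=D$ and $v(s)=D^{-1}\sum_{i=0}^D(x_{i+1}-x_i-s)_+$. For fixed $L$, the number $v(s)$ differs by $o(1)$ from the conditional expectation, given $(x_i)$, of
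\[
\frac1L\int_0^L1_{\{\text{no }x_i-U\text{ lies in }(t,t+s]\}}\,dt .
\]
This variable converges in law to the same functional of $\mathrm{Poi}(1)$, which tends to $e^{-s}$ in $L_1$ as $L\to\infty$. Hence $v(s)\to e^{-s}$ in probability for every $s>0$. The functions $v$ are convex and the limit is differentiable. So their right derivatives converge in probability to $-e^{-s}$, which is the assertion.
\end{proof}

\end{document}
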